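\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Topological Complexity and Curvature]{Topological Complexity of Nonpositively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed $n$-manifold of nonpositive sectional curvature. We show that $\TC_r(M)\geq rn-\max\{e,\nu-r+1\}$ for $r\geq 2$, where $e$ is the dimension of the Euclidean factor of the universal cover and $\nu$ is the least nullity of the Ricci tensor. Thus $\TC_r(M)$ takes its maximum value $rn$ for all $r$ if the Ricci curvature is negative at a single point, and for all $r\geq n-1$ if there is no Euclidean factor. We also show that the inequality is sharp for every $e$, $\nu$ and $r$.
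\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Topological complexity was introduced by Farber \cite{Far03} to measure the discontinuity that any motion planning algorithm on a given space must have. Its computation for aspherical spaces is one of the oldest problems in the subject \cite{Far06}. In this paper we take up that problem for closed manifolds of nonpositive curvature.

We first recall the definitions. The \emph{sectional category} $\secat(q)$ of a fibration $q$ is the least $k$ such that the base is covered by $k+1$ open sets, over each of which $q$ has a section. For a connected space $Z$ and $r\geq 2$, let $P_r\colon PZ\to Z^r$ be the fibration that evaluates a path at $r$ equally spaced times, including both ends. Rudyak's \emph{higher topological complexity} \cite{Rud10} is $\TC_r(Z)=\secat(P_r)$, and Farber's invariant is $\TC(Z)=\TC_2(Z)$. A local section of $P_r$ is a continuous rule for steering a system through $r$ prescribed states.

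In terms of the Lusternik-Schnirelmann category, we always have
$$\cat(Z^{r-1})\leq \TC_r(Z)\leq \cat(Z^r).$$
Lupton and Scherer proved that H-spaces attain the lower bound, and asked which spaces attain one or the other extreme \cite[\S5.1]{LS13}. For a closed aspherical $n$-manifold the two bounds are $(r-1)n$ and $rn$, and tori attain the first. We will see that, in nonpositive curvature, $\TC_r$ can fall below the maximum only if the manifold has flat directions at every point.

Let $M$ be a closed connected Riemannian $n$-manifold of nonpositive sectional curvature, with universal cover $X$. Write $e=e(M)$ for the dimension of the Euclidean de Rham factor of $X$, and set
$$\nu=\nu(M)=\min_{p\in M}\ \dim\ker \Ric_p .$$
Then $0\leq e\leq\nu\leq n$. By a theorem of Eberlein \cite{Ebe83}, $e$ is the rank of the maximal abelian normal subgroup of $\pi_1(M)$.

Our first main result is proved in Section~\ref{sec:main}.

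\begin{theorem*}\label{thm:lower}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ and nonpositive sectional curvature. Then, for $r\geq 2$,
$$\TC_r(M)\geq rn-\max\{e,\ \nu-r+1\}.$$
The same lower bound holds for $\TC_r(Z)$ whenever $Z$ is a connected finite complex with a map $\varphi\colon Z\to M$ that is nonzero on $H_n(-;\F)$ for some field $\F$.
\end{theorem*}

In particular, $\TC_r(M)=rn$ for every $r$ as soon as the Ricci tensor is negative definite at one point, as happens whenever $\chi(M)\neq0$. Also, if $\pi_1(M)$ has no nontrivial abelian normal subgroup, then $\TC_r(M)=rn$ for all $r\geq n-1$, with no further condition on the metric.

The closest earlier results concern negative curvature. Farber and Mescher \cite{FM20} determined $\TC$ to within one for aspherical spaces with hyperbolic fundamental group. Dranishnikov \cite{Dra20} proved that it is maximal for non-elementary hyperbolic groups, and Hughes and Li \cite{HL22} extended this to all $r$ and to certain toral relatively hyperbolic groups. These arguments depend on centralizers being small. So does the general bound of Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO25}, which here reads $\TC_r(M)\geq rn-\kappa$, with $\kappa$ the largest cohomological dimension of the centralizer of a nontrivial element. In nonpositive curvature $\kappa$ may equal $n-1$ even when $\nu=0$, and that bound then exceeds the trivial one by only $1$. Theorem~\ref{thm:lower} assumes nothing about centralizers.

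The proof starts from the description of $\TC_r$ by equivariant maps to a join, as in \cite{FGLO19,FO19}. To each point of the join we attach a convex function on $X^r$, and we move the fundamental class to the minima of these functions. This step is inspired by the barycentre method \cite{BCG95,LaS06}, but our minima are not unique, and their non-uniqueness is what we exploit. A nontrivial stabilizer produces flat parallelograms, and these are controlled by the curvature at one well-chosen point.

Our second main result, proved in Section~\ref{sec:sharp}, shows that the bound cannot be improved.

\begin{theorem*}\label{thm:sharp}
For all integers $0\leq e\leq\nu$ there is a closed nonpositively curved manifold $M$ of dimension $n=\nu+3$, with $e(M)=e$ and $\nu(M)=\nu$, such that
$$\TC_r(M)=rn-\max\{e,\ \nu-r+1\}\qquad\text{for every } r\geq2.$$
\end{theorem*}

Taking $e=0$ gives, for each $n\geq4$, a closed aspherical $n$-manifold with $\TC(M)=n+4$ whose fundamental group has no nontrivial abelian normal subgroup. So the absence of such subgroups, which forces maximality for large $r$, allows $\TC(M)$ to be within $4$ of its minimum. The construction is suggested by the formula of Cohen and Pruidze for right-angled Artin groups \cite{CP08}, and uses local torus actions in the sense of Cheeger and Gromov \cite{CG86}.

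The paper is arranged as follows. Section~\ref{sec:facts} collects the facts we need about curvature and about $\TC_r$. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:lower} and its consequences. Section~\ref{sec:sharp} gives an upper bound from local torus actions and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:questions} lists some questions.

\section{Notational conventions and basic facts}\label{sec:facts}

Both $\cat$ and $\TC_r$ are normalized to vanish on a point. We use the bound $\TC_r(Z)\leq r\dim Z$, the product inequality $\TC_r(Z\times Z')\leq\TC_r(Z)+\TC_r(Z')$ \cite{BGRT14}, and the value $\TC_r(T^e)=(r-1)e$ for the torus \cite{BGRT14,LS13}.

Throughout, $M=X/G$ is as in Theorem~\ref{thm:lower}, with $G=\pi_1(M)$ acting by deck transformations. We write $C(A)$ for the centralizer in $G$ of a subgroup $A$, and $[p,q]$ for the geodesic from $p$ to $q$ in $X$, parametrized by $[0,1]$. Our sign convention is that $\langle R(w,v)v,w\rangle\leq0$. General references for the geometry are \cite{BGS85,BH99}.

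The squared distance is smooth and convex on $X\times X$. For $a\in G$, let $\Min(a)$ be the set where the convex function $p\mapsto d(p,ap)^2$ is minimal, and put $v_a(p)=\exp_p^{-1}(ap)$. This function has gradient $-2(v_a+v_{a^{-1}})$, so
\begin{equation}\label{eq:min}
p\in\Min(a)\iff v_{a^{-1}}(p)=-v_a(p).
\end{equation}

Suppose that $A\subseteq G$ is free abelian and $C(A)$ has finite index. Then each $a\in A$ has bounded, hence constant, displacement. Such an isometry translates the Euclidean factor and fixes the complementary factor \cite[II.6.15]{BH99}. Since $A$ is discrete, we conclude that
\begin{equation}\label{eq:index}
A\cong\Z^j \text{ with } j>e\quad\Longrightarrow\quad C(A)\text{ has infinite index in }G.
\end{equation}

Put $\cN_p=\ker\Ric_p$. Since the curvature is nonpositive, $v\in\cN_p$ if and only if $\langle R(w,v)v,w\rangle=0$ for all $w$. In that case the semidefinite form $u\mapsto\langle R(u,w)w,u\rangle$ vanishes at $v$, so $R(v,w)w=0$ for all $w$. Then $\langle R(v,w)w',w''\rangle$ is alternating in $w,w',w''$, and it vanishes by the Bianchi identity. Thus $\cN_p=\{v\mid R(v,-)=0\}$ is the nullity space of Chern and Kuiper. We need the following classical theorem \cite{CK52,Mal72}.

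\begin{theorem}[Chern-Kuiper, Maltz]\label{thm:maltz}
In a complete Riemannian manifold, on the open set where the nullity spaces have minimal dimension, they are tangent to a foliation whose leaves are flat, totally geodesic and complete.
\end{theorem}

\begin{lemma}\label{lem:parallel}
Let $c_0,c_1\colon[0,1]\to X$ be geodesics with $d(c_0(s),c_1(s))$ constant. Then $w(s)=\exp_{c_0(s)}^{-1}c_1(s)$ is parallel along $c_0$, and $\langle R(w,c_0')c_0',w\rangle=0$.
\end{lemma}

\begin{proof}
Put $h(s,u)=\exp_{c_0(s)}(u\,w(s))$. The second variation formula gives
$$0=\frac12\frac{d^2}{ds^2}\,d(c_0(s),c_1(s))^2=\int_0^1\Big(|\nabla_u\partial_sh|^2-\langle R(\partial_sh,\partial_uh)\partial_uh,\partial_sh\rangle\Big)\,du.$$
Both terms of the integrand are nonnegative, so both vanish. Now set $u=0$ and use $\nabla_u\partial_sh=\nabla_s\partial_uh$.
\end{proof}

Next we translate motion planners into equivariant maps. Fix $r\geq2$. Let $\Gamma=G^r$ act on $X^r$, let $\Delta\subseteq\Gamma$ be the diagonal, and put $\cV=\Gamma/\Delta$. Let
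$$Y=\cV*\cV*\cV*\cdots$$
be the infinite join, a simplicial complex with the weak topology. We write its points as finite sums $t=\sum t_i\,g^i$, with $g^i$ in the $i$th copy of $\cV$.

The stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise. It lies in a conjugate of $\Delta$, so the first projection maps it isomorphically onto a subgroup $G_\sigma\subseteq G$. For a $\Gamma$-invariant subcomplex $K\subseteq Y$, put
$$E(K)=(X^r\times K)/\Gamma,$$
with projection $\pi=(\pi_1,\dots,\pi_r)\colon E(K)\to M^r$. Finally, let $Y_\delta\subseteq Y$ consist of the simplices $\sigma$ for which $G_\sigma$ has cohomological dimension at least $\delta$. This is a $\Gamma$-invariant subcomplex, since faces have larger stabilizers.

\begin{proposition}\label{prop:carry}
Let $\varphi\colon Z\to M$ and $\F$ be as in Theorem~\ref{thm:lower}. If $\TC_r(Z)\leq rn-\delta$ with $\delta\geq1$, then the fundamental class $[M^r]$ lies in the image of
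$$\pi_*\colon H_{rn}(E(Y_\delta);\F)\to H_{rn}(M^r;\F).$$
\end{proposition}

\begin{proof}
Put $k=rn-\delta$, and let $K$ be the join of the first $k+1$ copies of $\cV$. Choose an open cover $U_0,\dots,U_k$ of $Z^r$ with sections $s_i$ of $P_r$, and a subordinate partition of unity $t_i$.

Take $z\in U_i$ and a point $x\in X^r$ over $\varphi^r(z)$. Consider the $g\in\Gamma$ for which $g_1^{-1}x_1,\dots,g_r^{-1}x_r$ are the successive stopping points of a single lift of the path $\varphi\circ s_i(z)$. They form one coset $g^i(z,x)\in\cV$, which is locally constant in $(z,x)$ and equivariant in $x$. Hence
$$z\mapsto\Big[x,\ \sum t_i(z)\,g^i(z,x)\Big]$$
is a lift of $\varphi^r$ to $E(K)$. By the K\"unneth theorem, $[M^r]$ comes from $H_{rn}(E(K);\F)$.

The skeletal filtration of $K$ gives a spectral sequence converging to the homology of the pair $(E(K),E(K\cap Y_\delta))$, with $E^1_{j,i}=\bigoplus H_i(\Gamma_\sigma;\F)$. The sum is over the orbits of $j$-simplices of $K$ that are not in $Y_\delta$. Nonzero terms have $j\leq k$ and $i<\delta$, so the pair has no homology in degree $rn$. The result follows.
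\end{proof}

\section{(Higher) Topological Complexity and Curvature}\label{sec:main}

For $g\in\cV$ and $t=\sum t_i\,g^i\in Y$, define convex functions on $X^r$ by
$$f_g(x)=\sum_{j=2}^r d(g_1^{-1}x_1,\,g_j^{-1}x_j)^2,\qquad F_t=\sum t_i\,f_{g^i}.$$
These do not depend on the coset representatives, and $F_{\gamma t}(\gamma x)=F_t(x)$ for $\gamma\in\Gamma$. The first part of the next proof adapts Ruane's argument for the cocompactness of centralizers \cite{Rua01}.

\begin{lemma}\label{lem:minima}
For each closed simplex $\sigma$ of $Y$ there is a compact set $D_\sigma\subseteq X^r$ that contains a minimum point of $F_t$ for every $t\in\sigma$.
\end{lemma}

\begin{proof}
Let $f_\sigma$ be the sum of the $f_g$ over the vertices of $\sigma$. We claim that each sublevel set $\{f_\sigma\leq c\}$ is compact modulo $\Gamma_\sigma$. Write $X^r=\Gamma D$ with $D$ compact. Since $G$ acts properly, only finitely many $g\in\cV$ have $f_g\leq c$ somewhere on $D$. So if $f_\sigma(\gamma y)\leq c$ with $y\in D$, there are only finitely many possibilities for the simplex $\gamma^{-1}\sigma$, and hence for the coset $\Gamma_\sigma\gamma$. This proves the claim.

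Now argue by induction on $\dim\sigma$. Let $D'$ be a nonempty compact set that serves for all proper faces, and let $c$ be the maximum of $f_\sigma$ on $D'$. For $t$ interior to $\sigma$, write $F_t=sf_\sigma+F'$, where $s>0$ is the least barycentric coordinate of $t$. Then $F'$ is either zero or a positive multiple of $F_{t'}$ for some $t'\in\partial\sigma$. So $F'$ has a minimum point $x'\in D'$.

If $f_\sigma(x)>c$, then $F_t(x)>F_t(x')$. The infimum of $F_t$ may therefore be taken over $\{f_\sigma\leq c\}$. As $F_t$ is $\Gamma_\sigma$-invariant, the claim shows that this infimum is attained in a compact set independent of $t$.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $K\subseteq Y$ be a $\Gamma$-invariant subcomplex. Let $O\subseteq E(Y)$ be an open set containing every point $[x,t]$ such that $t\in K$ and $x$ minimizes $F_t$. Then each homology class of $E(Y)$ that comes from $E(K)$ also comes from $O$.
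\end{lemma}

\begin{proof}
For $\epsilon>0$, the function $y\mapsto F_t(y)+\epsilon\,d(x,y)^2$ is proper and strictly convex. Its unique minimum point $y_\epsilon(x,t)$ depends continuously and equivariantly on $(x,t)$. The resulting map $\Psi_\epsilon[x,t]=[y_\epsilon(x,t),t]$ of $E(Y)$ is homotopic to the identity along geodesics.

A cycle in $E(K)$ lies in the image of finitely many sets $D\times\sigma$, with $D$ compact and $\sigma$ a simplex of $K$. It suffices to show that $\Psi_\epsilon$ carries each such image into $O$ when $\epsilon$ is small.

Let $b$ bound the distances between points of $D$ and points of $D_\sigma$. For $(x,t)\in D\times\sigma$, comparison with a minimum point of $F_t$ in $D_\sigma$ gives
$$d(x,y_\epsilon)\leq b\qquad\text{and}\qquad F_t(y_\epsilon)\leq\min F_t+\epsilon b^2.$$
So any sequence of points $(y_\epsilon(x,t),t)$ with $\epsilon\to0$ and $(x,t)\in D\times\sigma$ has a convergent subsequence, and its limit $(y,t_\infty)$ is such that $y$ minimizes $F_{t_\infty}$. Since $O$ is open, the assertion follows.
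\end{proof}

The next result is where the Ricci tensor enters. It says that, over one point in the first coordinate and a one-dimensional set in the second, all the stabilizers that occur at minima lie in a single virtually abelian group.

\begin{proposition}\label{prop:generic}
There are a point $p\in X$, a subgroup $\Lambda\subseteq G$ with a finite-index subgroup $\Lambda_0\cong\Z^\rho$ for some $\rho\leq\nu$, and a compact set $W\subseteq M$, such that:
\begin{enumerate}
\item $W$ contains loops, based at a common point, that generate $\pi_1(M)$;
\item if $t$ is interior to a simplex $\sigma$, and $x$ is a minimum point of $F_t$ with $x_1=p$ and with $x_2$ lying over $W$, then $G_\sigma\subseteq\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set where $\dim\cN_p=\nu$ is open and nonempty. By the Baire theorem it contains a point $p$ that lies in none of the nowhere dense sets $\partial\Min(a)$, $a\in G$. By Theorem~\ref{thm:maltz}, the nullity leaf through $p$ is $\exp_p(\cN_p)$, a flat isometric to $\R^\nu$. Let $\Lambda$ be its stabilizer in $G$. Since $G$ permutes the leaves, we have
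$$\Lambda=\{a\in G\mid v_a\in\cN_p\},$$
where we abbreviate $v_a=v_a(p)$. The group $\Lambda$ acts freely and properly by isometries of $\R^\nu$, so Bieberbach's theorem provides $\Lambda_0$.

Take $a\notin\Lambda$. We first show that $p\notin\Min(a)$. Otherwise $p$ is interior to $\Min(a)$, so for all $q$ near $p$ the geodesics $[p,q]$ and $[ap,aq]$ are at constant distance. Lemma~\ref{lem:parallel} then gives $\langle R(w,v_a)v_a,w\rangle=0$ for all $w$, that is, $v_a\in\cN_p$. This is a contradiction.

Now consider
$$S_a=\{w\in T_pX\mid \langle R(w,v_a)v_a,w\rangle=0\ \text{ and }\ \langle w,\,v_a+v_{a^{-1}}\rangle=0\}.$$
The first condition defines a linear subspace, because the form is semidefinite. This subspace contains $v_a$, and it is proper because $v_a\notin\cN_p$. The second condition fails for $w=v_a$, since $|v_{a^{-1}}|=|v_a|$ and $v_{a^{-1}}\neq-v_a$ by \eqref{eq:min}. Hence $S_a$ is a subspace of codimension at least two. The set
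$$B=\bigcup_{a\notin\Lambda}\ \bigcup_{h\in G}h\exp_p(S_a)$$
is therefore a $G$-invariant countable union of submanifolds of codimension at least two.

Choose $q_0\notin B$ and a finite generating set of $G$. For each generator $h$, the broken geodesic $[q_0,z]\cup[z,hq_0]$ misses $B$ for almost every $z$. Indeed, the rays from $q_0$ or $hq_0$ through points of $B$ sweep out a set of measure zero. Choose one such broken geodesic for each generator, and let $W$ be the union of their images in $M$. Then (1) holds, and the preimage of $W$ misses $B$.

To prove (2), let $\gamma=(a,a_2,\dots,a_r)\in\Gamma_\sigma$, let $g$ be a vertex of $\sigma$, and put $h=g_1g_2^{-1}$ and $q=hx_2$. Since $\gamma$ fixes $g$, we have $a_2=h^{-1}ah$. Both $x$ and $\gamma x$ minimize $F_t$, so $F_t$ is constant on the geodesic between them. Now $F_t$ is a positive combination of convex squared distances, each of which has the same value at $x$ and at $\gamma x$. Each of them is therefore constant on that geodesic. In particular, $[p,ap]$ and $[q,aq]$ are at constant distance.

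Put $w=\exp_p^{-1}q$. By Lemma~\ref{lem:parallel}, we have $\langle R(w,v_a)v_a,w\rangle=0$, and parallel transport along $[p,ap]$ carries $w$ to $\exp_{ap}^{-1}(aq)=a_*w$. It also carries $v_a$ to $-a_*v_{a^{-1}}$. Hence $\langle w,v_a\rangle=-\langle w,v_{a^{-1}}\rangle$. If $a$ were not in $\Lambda$, we would have $w\in S_a$, and so $x_2\in B$. As $x_2$ lies over $W$, we conclude that $a\in\Lambda$.
\end{proof}

We will detect the fundamental class using the set $W$, and this requires twisted coefficients. Choose an exact sequence of $\F G$-modules
$$0\to\Omega\to A_{n-2}\to\cdots\to A_0\to\F\to0$$
with each $A_i$ free. For every subgroup $C\subseteq G$, dimension shifting gives
\begin{equation}\label{eq:shift}
H_i(C;\Omega)\cong H_{i+n-1}(C;\F)\qquad\text{for } i\geq1.
\end{equation}

Let $\Gamma'=1\times G^{r-1}$, which acts freely and transitively on $\cV$. For a $\Gamma'$-invariant subset $K\subseteq Y$, put $E'(K)=(X^{r-1}\times K)/\Gamma'$, where $X^{r-1}$ has coordinates $x_2,\dots,x_r$. On $M^r$, $E(K)$ and $E'(K)$ we regard $\Omega$ as a local system by pulling it back along the coordinate $x_2$.

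\begin{lemma}\label{lem:vanish}
Let $\Lambda_0\cong\Z^\rho$ be a subgroup of $G$, and let $\delta>e$. Let $L\subseteq Y$ be the subcomplex of simplices $\sigma$ such that $G_\sigma\cap\Lambda_0$ has rank at least $\delta$. Then $L$ is $\Gamma'$-invariant, and
$$H_i(E'(L);\Omega)=0\qquad\text{for } i>(r-2)(n-1)+\rho-\delta.$$
\end{lemma}

\begin{proof}
Invariance holds because $G_{\gamma\sigma}=G_\sigma$ for $\gamma\in\Gamma'$. If $\rho<\delta$ then $L$ is empty, so assume $\rho\geq\delta$. Put $m=(r-2)(n-1)$.

For a subgroup $A\subseteq G$, let $Y(A)$ be the subcomplex of simplices with $A\subseteq G_\sigma$, and let $Y^A$ be the fixed set of the diagonal copy of $A$. The latter is an infinite join of nonempty sets, so it is contractible. Since $\Gamma'$ is transitive on $\cV$, we have $Y(A)=\Gamma'\cdot Y^A$. Since vertex stabilizers inject into the first factor, a translate $\gamma Y^A$ with $\gamma\in\Gamma'$ meets $Y^A$ only if $\gamma\in1\times C(A)^{r-1}$, in which case it equals $Y^A$. Hence
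$$E'(Y(A))\simeq\big(X/C(A)\big)^{r-1}.$$

Suppose that $A\subseteq\Lambda_0$ has rank at least $\delta$. By \eqref{eq:index}, $X/C(A)$ is a noncompact $n$-manifold, so $H_i(C(A);\F)=0$ for $i\geq n$. By \eqref{eq:shift}, $H_i(C(A);\Omega)=0$ for $i\geq1$. The K\"unneth theorem now gives $H_i(E'(Y(A));\Omega)=0$ for $i>m$.

For a subspace $V\subseteq\Lambda_0\otimes\Q$, let $L_V$ be the subcomplex of simplices such that the span of $G_\sigma\cap\Lambda_0$ contains $V$. It is the increasing union of the complexes $Y\big(l!\,(V\cap\Lambda_0)\big)$ for $l\geq1$. So if $\dim V\geq\delta$, then $E'(L_V)$ has no homology above degree $m$. Moreover
$$L_V\cap L_{V'}=L_{V+V'}\qquad\text{and}\qquad L=\bigcup_{\dim V\geq\delta}L_V.$$

We claim that if $V_1,\dots,V_l$ have dimension at least $j$, where $\delta\leq j\leq\rho$, then $E'(L_{V_1}\cup\dots\cup L_{V_l})$ has no homology above degree $m+\rho-j$. We use downward induction on $j$ and, for fixed $j$, induction on $l$. We may assume that no $V_i$ contains another. The case $l=1$ has been done, and it is the only case when $j=\rho$. If $l>1$, then $L_{V_1}$ meets the union of the others in $\bigcup_{i>1}L_{V_1+V_i}$, and each $V_1+V_i$ has dimension at least $j+1$. The Mayer-Vietoris sequence completes the induction. The lemma follows on taking $j=\delta$ and passing to the direct limit.
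\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first statement is the case $Z=M$, $\F=\F_2$ of the second. For the second, note that $M$ is $\F$-orientable, and suppose that
$$\delta=rn-\TC_r(Z)>\max\{e,\ \nu-r+1\}.$$
Take $p$, $\Lambda$, $\Lambda_0$ and $W$ from Proposition~\ref{prop:generic}, and $L$ from Lemma~\ref{lem:vanish}. Since $\rho-\delta\leq\nu-\delta\leq r-2$, that lemma gives
\begin{equation}\label{eq:zero}
H_{(r-2)n+1}(E'(L);\Omega)=0.
\end{equation}

Let $\bar p$ be the image of $p$ in $M$, and let $D$ be an open ball about $p$ that is disjoint from its other $G$-translates. Let $L^+$ be the open star of $L$ in the barycentric subdivision of $Y$. It deformation retracts $\Gamma'$-equivariantly onto $L$. Define three open subsets of $E(Y)$ by
$$O_1=\pi_1^{-1}(M\setminus\bar p),\qquad O_2=\pi_2^{-1}(M\setminus W),\qquad O_3=(D\times X^{r-1}\times L^+)/\Gamma',$$
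and put $O=O_1\cup O_2\cup O_3$. Note that $O_3\simeq E'(L)$.

We check that $O$ satisfies the hypothesis of Lemma~\ref{lem:deform} for $K=Y_\delta$. Let $t$ be interior to a simplex $\sigma$ of $Y_\delta$, let $x$ minimize $F_t$, and suppose that $[x,t]\notin O_1\cup O_2$. After translating by $\Gamma$, we may assume that $x_1=p$. Since $x_2$ lies over $W$, Proposition~\ref{prop:generic} gives $G_\sigma\subseteq\Lambda$. Then $G_\sigma\cap\Lambda_0$ has finite index in $G_\sigma$, so its rank is the cohomological dimension of $G_\sigma$, which is at least $\delta$. Thus $t\in L$ and $[x,t]\in O_3$, as required. By Proposition~\ref{prop:carry} and Lemma~\ref{lem:deform}, there is a class
$$z\in H_{rn}(O;\F)\qquad\text{with}\qquad\pi_*z=[M^r].$$

Let $u\in H^n(M;\F)$ be dual to a point. It vanishes on $M\setminus\bar p$. By \eqref{eq:shift} there is a nonzero class $\omega\in H_1(M;\Omega)$; let $\beta\in H^{n-1}(M;\Omega)$ be its Poincar\'e dual. Since $W$ contains loops that generate $\pi_1(M)$, the class $\omega$ is represented by a cycle in $W$. It therefore restricts to zero in the locally finite homology of $M\setminus W$. By duality, $\beta$ vanishes on $M\setminus W$.

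It follows that $\xi=\pi_1^*u\cup\pi_2^*\beta$ lifts to $H^{2n-1}(O,O_1\cup O_2;\Omega)$. By excision, $\xi\cap z$ comes from $H_{(r-2)n+1}(O_3;\Omega)$, which is zero by \eqref{eq:zero}. On the other hand,
$$\pi_*(\xi\cap z)=(u\times\beta\times1)\cap[M^r]=\pm\,[\bar p]\times\omega\times[M^{r-2}],$$
which is nonzero by the K\"unneth theorem. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor:max}
We have $\TC_r(M)=rn$ for every $r\geq2$ in each of the following cases:
\begin{enumerate}
\item the Ricci tensor is negative definite at some point;
\item the Euler characteristic or some Pontryagin number of $M$ is nonzero;
\item $e=0$, and the Ricci tensor has rank $n-1$ at some point.
\end{enumerate}
If $M$ is oriented, the same holds for every closed connected oriented $n$-manifold that admits a map of nonzero degree to $M$.
\end{corollary}

\begin{proof}
In cases (1) and (3) we have $e=0$ and $\nu\leq1$. If $\nu>0$, then at each point the curvature form is annihilated by contraction with some nonzero vector, so all characteristic forms of degree $n$ vanish. Thus (2) implies (1). For the last statement, take $\F=\Q$ in Theorem~\ref{thm:lower}.
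\end{proof}

\begin{corollary}\label{cor:stable}
Let $r\geq\max\{2,n-1\}$. Then $\TC_r(M)\geq rn-e$. If $e=0$, then $\TC_r(M)=rn$. In general, $M$ has a finite cover $\widehat M$ with $\TC_r(\widehat M)=rn-e$ for all such $r$.
\end{corollary}

\begin{proof}
If $M$ is flat, then $e=\nu=n$. Otherwise some tangent plane has negative curvature. It meets the nullity space trivially, so $\nu\leq n-2$. In both cases $\nu-r+1\leq e$, which gives the first two statements. By Eberlein's theorems \cite{Ebe82,Ebe83}, some finite cover $\widehat M$ is diffeomorphic to a product $T^e\times M'$. The lower bound applies to $\widehat M$, and the product inequality gives $\TC_r(\widehat M)\leq(r-1)e+r(n-e)$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item Every closed nonpositively curved $3$-manifold with $e=0$ has $\TC_r=3r$ for all $r\geq2$. This includes the nonpositively curved graph manifolds with a nontrivial torus decomposition, although their Ricci tensors are everywhere degenerate.
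\item If $M$ is oriented and as in Corollary~\ref{cor:max}, then $\TC_r(M\#N)=rn$ for every closed connected oriented $n$-manifold $N$.
\item If $e=0$, then Corollary~\ref{cor:stable} shows that $\sum_{r\geq1}\TC_{r+1}(M)x^r$ has the form $P(x)/(1-x)^2$, with $P$ a polynomial and $P(1)=n=\cat(M)$. This is the behaviour conjectured by Farber and Oprea \cite{FO19}, which fails for general finite complexes \cite{FKS20}.
\item At the other extreme, if $\TC_r(M)=\cat(M^{r-1})$ for some $r$, then Theorem~\ref{thm:lower} forces $e=n$, so $M$ is flat.
\end{enumerate}
\end{examples}

\section{Local Torus Actions}\label{sec:sharp}

A free action of a torus lowers the dimensional upper bound on topological complexity; see Grant \cite{Gra12}. We now show that actions defined on large parts of a manifold have the same effect, provided that any $r$ points lie in the domain of several of them.

\begin{proposition}\label{prop:upper}
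Let $N$ be a closed connected smooth $n$-manifold, and let $N_1,\dots,N_k$ be compact codimension-zero submanifolds with pairwise disjoint complements and disjoint boundaries. Suppose that each $N_j$ carries a smooth circle action that preserves every $N_i\cap N_j$, and that these actions commute where they are defined together. For each nonempty $J\subseteq\{1,\dots,k\}$, suppose that $N_J=\bigcap_{j\in J}N_j$ is connected and that the resulting action of the torus $T^J$ on it is free. Then
$$\TC_r(N)\leq rn-(k-r)\qquad\text{for } 2\leq r<k.$$
\end{proposition}

\begin{proof}
For $x\in N^r$, let $J(x)$ be the set of $j$ such that all coordinates of $x$ lie in $N_j$. Each coordinate misses at most one $N_j$, so $|J(x)|\geq k-r$. The torus $T^{J(x)}$ acts diagonally on $x$, and $J$ is constant on this orbit. These orbits therefore partition $N^r$. The corresponding equivalence relation is the union of the compact sets
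$$\{(x,\theta x)\mid x\in (N_J)^r,\ \theta\in T^J\},$$
so it is closed. Hence the quotient $\overline N$ is compact and metrizable, and the quotient map is closed.

Each stratum $\{x\mid J(x)=J\}$ is a countable union of $T^J$-invariant compact sets. The image of such a set in $\overline N$ embeds in $(N_J)^r/T^J$, which has dimension $rn-|J|$. By the countable sum theorem, $\dim\overline N\leq d$, where $d=rn-(k-r)$.

Given $x$ with $J(x)=J$, choose a path $\alpha$ in $N_J$ with $P_r(\alpha)=x$. Then $\theta x\mapsto\theta\alpha$ is a section of $P_r$ over the orbit of $x$. Since $P_r$ is a fibration, this section extends over a tubular neighbourhood of the orbit. So $\overline N$ is covered by open sets over whose preimages $P_r$ has sections. As $\dim\overline N\leq d$, this cover has an open refinement that is a union of $d+1$ families of pairwise disjoint sets. The preimages of the unions of these families show that $\TC_r(N)\leq d$.
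\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $k=\nu-e+1\geq1$. We first construct a manifold $N$ of dimension $k+2$.

A hyperbolic cusp has a metric $ds^2+\exp(-2s)g_0$, with $g_0$ flat. Replace $\exp(-s)$, for large $s$, by a smooth positive convex function that is eventually constant, and truncate. This keeps the curvature nonpositive and creates a flat product collar. The final constant may be any sufficiently small positive number.

Apply this to the figure-eight knot complement, whose cusp torus is rectangular. We obtain a compact $3$-manifold $H$ whose boundary is a Riemannian product $C\times C'$ of two circles. Apply it also to a hyperbolic torus with $k$ cusps, and rescale. We obtain a compact surface $S$ whose boundary circles $\partial_1S,\dots,\partial_kS$ are all isometric to $C'$. Both $H$ and $S$ have points where all sectional curvatures are negative.

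Let $T=C^k$, and let $T_i\subseteq T$ be the product of all the factors but the $i$th. Put
$$Q=T\times S\qquad\text{and}\qquad Q_i=T_i\times H\quad(1\leq i\leq k).$$
Glue $\partial Q_i=T_i\times C\times C'$ to $T\times\partial_iS$ by the isometry that identifies $C$ with the $i$th factor of $T$ and $C'$ with $\partial_iS$. Because the collars are products, the result is a closed manifold $N$ with a smooth metric of nonpositive curvature.

The nullity is at least $k$ on $Q$. It is at least $k-1$ on each $Q_i$, with equality at some points. Thus $\nu(N)=k-1$.

A parallel vector field on the universal cover of $N$ lies in the nullity space at every point. On a component of the preimage of $Q$ it is therefore a constant vector tangent to $T$. On an adjacent component of the preimage of $Q_i$ it is tangent to $T_i$, so its $i$th coordinate vanishes. This holds for all $i$, and so $e(N)=0$.

The $j$th factor of $T$ acts on $N_j=N\setminus\mathrm{int}\,Q_j$. Each $N_J$ is the union of $Q$ and the $Q_i$ with $i\notin J$, and the hypotheses of Proposition~\ref{prop:upper} hold. Together with the dimensional bound, it gives
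$$\TC_r(N)\leq r(k+2)-\max\{0,\ k-r\}\qquad\text{for all } r\geq2.$$

Now let $M=N\times T^e$, with $T^e$ a flat torus. Then $M$ has dimension $n=k+2+e=\nu+3$, and $e(M)=e$ and $\nu(M)=k-1+e=\nu$. The product inequality gives
$$\TC_r(M)\leq rn-e-\max\{0,\ k-r\}=rn-\max\{e,\ \nu-r+1\}.$$
Theorem~\ref{thm:lower} gives the reverse inequality.
\end{proof}

\section{Open Questions}\label{sec:questions}

\subsection{}
When $e>0$, Corollary~\ref{cor:stable} determines $\TC_r$ for large $r$ only after passing to a finite cover. Some passage is necessary, since the Klein bottle has $\TC=4$ \cite{CV17} while the torus has $\TC=2$. How does the eventual value of $rn-\TC_r(M)$, which lies between $0$ and $e$, depend on the fundamental group?

\subsection{}
The statement of Corollary~\ref{cor:stable} for $e=0$ does not mention the metric. Let $M$ be any closed aspherical $n$-manifold such that no finite-index subgroup of $\pi_1(M)$ has nontrivial centre. Is $\TC_r(M)=rn$ for all $r\geq n-1$? Theorem~\ref{thm:sharp} shows that this can fail for $r\leq n-3$. We do not know whether it can fail for $r=n-2$, even in nonpositive curvature.

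\subsection{}
Does every closed aspherical manifold with nonzero Euler characteristic have maximal topological complexity? One may ask the same with positive simplicial volume in place of nonzero Euler characteristic; compare the question of Capovilla, L\"oh and Moraschini \cite{CLM22} on amenable category.

\end{document}
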